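\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}_{\mathbb{Q}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abcd}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

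\title{Degree two Euler products with many poles and cancellation of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
We study meromorphic Euler products with one functional equation, of degree two and rational conductor. Under conditions on the size of the coefficients at primes, we show that such a function either has at least $T^{1/2-\varepsilon}$ poles up to height $T$, or has Euler factors of the shape found for modular forms. No twist is assumed to have a continuation. We apply this to automorphic $L$-functions $L_1$ and $L_2$ of degrees $d$ and $d+2$. If the Euler polynomial of $L_1$ fails to divide that of $L_2$ at even one prime, then $L_2/L_1$ has at least $T^{1/2-\varepsilon}$ poles in the critical strip up to height $T$. On the Riemann hypothesis for $L_1$ and $L_2$ it has at least $T^{1-\varepsilon}$.

\section{Introduction}

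Distinct primitive $L$-functions are expected to share almost none of their zeros. So if $L_1$ and $L_2$ are two such functions, of degrees $d_1$ and $d_2$, then $L_2/L_1$ should have of the order of $T\log T$ poles up to height $T$. Murty--Murty \cite{MM} bounded from below the symmetric difference of the two sets of zeros. The poles of the quotient were counted by Bombieri--Perelli \cite{BP}, under additional hypotheses, when $d_2=d_1$, and by Srinivas \cite{Sr} when $d_2\le d_1$. When $d_2>d_1$ the numerator has enough zeros to cancel all those of the denominator, and the problem is harder.

For cuspidal $L$-functions with $d_2-d_1\le1$, Booker \cite{B15} showed that there are infinitely many poles. For $d_2-d_1=2$ this was proved by Raghunathan \cite{R99} for quotients of holomorphic symmetric squares, by Neururer--Oliver \cite{NO} for $L(s,\Sym^2f)/\zeta(s)$ with $f$ a Maass form, and by Hochfilzer--Oliver \cite{HO} for certain quotients of Artin $L$-functions. Raghunathan \cite{R24} then treated all cuspidal numerators with $d_2-d_1=2$, and located the poles in the critical strip under a condition on the gamma factors. These theorems give no rate of growth for the number of poles. In this paper we prove a lower bound $T^{1/2-\varepsilon}$ when $d_2-d_1=2$, for every $d_1$, under a hypothesis that can be checked at a single prime.

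For general conductors, the known proofs assume that the quotient has finitely many poles, deduce that its character twists are holomorphic as in \cite{B03,BK}, and apply a converse theorem of Weil's type. We use the Euler product in place of the twists. That this should be possible was suggested by Conrey--Farmer \cite{CF}, who proved a converse theorem without twists for entire functions of some small levels; see \cite{BBB,BLZ} for later work. We must allow any conductor, a power of $T$ poles, and Euler factors of unknown shape. On the other hand, we only need to determine that shape. The principle that good behaviour of twists forces polynomial Euler factors is due to Kaczorowski--Perelli \cite{KP12,KP23}; see also \cite{Fa}.

The proof compares Fourier series in mean square near the real axis. A sparse set of poles is invisible in this norm, so the functional equation still gives Hecke's transformation law. That law yields invariance under two parabolic matrices, which in general generate a group of infinite index. The main new step is the passage from this group to a congruence group. A matrix identity shows that, for many primes $\ell$, the correlation of $f|\gamma$ with $f(\ell z)$ is as large as that of $f$ itself. By Bessel's inequality this can only happen if $f|\gamma$ is a multiple of $f$.

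Three older ideas are used. Shifted convolution sums are bounded by taking absolute values, as in Holowinsky's work \cite{Ho}, with Kakutani's criterion \cite{Ka} in place of a sieve. The poles are controlled by the Hal\'asz--Montgomery method \cite{Mo}. The use of Bessel's inequality is modelled on the dual Tur\'an--Kubilius inequality \cite{El}.

We now fix notation. Write $s=\sigma+it$, $e(z)=e^{2\pi iz}$, $\overline F(s)=\overline{F(\bar s)}$ and
\[
\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),\qquad \gamma_k(s)=(2\pi)^{-s-\frac{k-1}2}\,\Gamma\left(s+\tfrac{k-1}2\right).
\]
Let $\PP_F(T)$ be the number of distinct poles of $F$ with $0\le\sigma\le1$ and $|t|\le T$. We consider the following conditions on a Dirichlet series $F(s)=\sum_{n\ge1}a_nn^{-s}$.

\begin{enumerate}
\item[(A)] For large $\sigma$ we have $F(s)=\prod_pF_p(s)$, where $\log F_p(s)=\sum_{j\ge1}b_{p^j}p^{-js}$. Here $b_n\ll n^{\theta}$ for some $\theta<\frac12$, and $\sum_p\sum_{j\ge2}|b_{p^j}|^2p^{-j}<\infty$.

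\item[(B)] For some $\kappa>0$, the function $\sum_p|a_p|^2p^{-\sigma}+\kappa\log(\sigma-1)$ has a finite limit as $\sigma\to1^+$. For all but finitely many primitive Dirichlet characters $\psi$, the sum $\sum_p|a_p|^2\psi(p)p^{-\sigma}$ stays bounded as $\sigma\to1^+$. Finally,
\begin{equation}\label{eq:notone}
\sum_p\frac{(|a_p|-1)^2}{p}=\infty .
\end{equation}

\item[(C)] The function $F$ continues to a quotient of entire functions of finite order. There are $N\in\Q_{>0}$, $k\in\Z_{>0}$ and $\omega$ of modulus $1$ such that
\begin{equation}\label{eq:FE}
\gamma_k(s)F(s)=\omega N^{\frac12-s}R(s)\gamma_k(1-s)\overline F(1-s),
\end{equation}
where $R$ is meromorphic and $R(s)=1+O(1/|t|)$ as $|t|\to\infty$ in each vertical strip.
\end{enumerate}

Condition (B) is a form of Selberg's orthogonality relations. By Minkowski's inequality, \eqref{eq:notone} is automatic when $\kappa\ne1$. The factor $R$ allows for the gamma factors of Maass forms, and for quotients of gamma factors (see Appendix~\ref{app}). Our first result is established in Section~\ref{sec:poles}.

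\begin{theorem}\label{thm:main}
Let $F$ satisfy \emph{(A)}, \emph{(B)} and \emph{(C)}. Suppose that for some $\eta>0$ there are arbitrarily large $T$ with $\PP_F(T)\le T^{\frac12-\eta}$. Then $1/F_p(s)$ is a polynomial in $p^{-s}$ for every prime $p$. Moreover, there is a Dirichlet character $\chi$, to some modulus $M$, such that
\begin{equation}\label{eq:hecke}
F_p(s)=\left(1-a_pp^{-s}+\chi(p)p^{-2s}\right)^{-1}\qquad(p\nmid M).
\end{equation}
The bound $T^{\frac12-\eta}$ may be relaxed to $T^{1-\eta}$ if, for every $\varepsilon>0$,
\begin{equation}\label{eq:lindelof}
F(s)\ll_\varepsilon|t|^{\varepsilon}\qquad\text{for }\sigma\ge\tfrac12+\varepsilon\text{ and }|t|\text{ large.}
\end{equation}
\end{theorem}

The \emph{Euler polynomial} of an automorphic representation $\pi$ at $p$ is $1/L_p(s,\pi)$, regarded as a polynomial in $p^{-s}$. The next two statements are deduced in Section~\ref{sec:quot}.

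\begin{theorem}\label{thm:quot}
Let $\pi_1$ and $\pi_2$ be unitary cuspidal automorphic representations, or isobaric sums of such, of $\GL_d(\A)$ and $\GL_{d+2}(\A)$. Suppose that there is a prime, ramified or not, at which the Euler polynomial of $\pi_1$ does not divide that of $\pi_2$. Then, for every $\varepsilon>0$ and all sufficiently large $T$, the quotient $L(s,\pi_2)/L(s,\pi_1)$ has at least $T^{\frac12-\varepsilon}$ distinct poles with $0<\sigma<1$ and $|t|\le T$. If both $L$-functions satisfy the Riemann hypothesis, then it has at least $T^{1-\varepsilon}$.
\end{theorem}

The same bounds hold for the completed $L$-functions, since the gamma factors affect only finitely many points of the strip. The conditional exponent $1$ is best possible, because the denominator has $O(T\log T)$ zeros.

\begin{corollary}\label{cor:zeta}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_3(\A)$. Suppose that one of the following holds:
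\begin{enumerate}
\item $\pi$ is not self-dual, or its central character is non-trivial;
\item $\pi=\Sym^2f$, where $f$ is a holomorphic or Maass newform with trivial nebentypus whose level is divisible by some prime exactly once.
\end{enumerate}
Then, for every $\varepsilon>0$ and all large $T$, at least $T^{\frac12-\varepsilon}$ non-trivial zeros of $\zeta(s)$ with $|t|\le T$ are poles of $L(s,\pi)/\zeta(s)$.
\end{corollary}

Case (2) includes the symmetric square of every semistable elliptic curve over $\Q$.

The method has two limitations. It shows that the Fourier series attached to $F$ is modular in mean square, but not that it is exactly modular. Consequently it says nothing about pairs whose Euler polynomials divide at every prime, such as $\zeta(s)$ and the symmetric square of a form of level $1$.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $F$ satisfies (A) and (B), and $N$ is a positive rational number. We fix a positive integer $M$ divisible by the numerator and denominator of $N$, and by the conductors of the exceptional characters in (B).

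\subsection{Local factors}
Put $\alpha_j(p)=a_{p^j}p^{-j/2}$ and
\[
A_p(\xi)=\sum_{j\ge0}\alpha_j(p)\xi^j,\qquad B_p(\xi)=\frac1{A_p(\xi)},\qquad R_p=\sum_{j\ge0}|\alpha_j(p)|^2,\qquad \epsilon_p=\sum_{j\ge2}|\alpha_j(p)|^2 .
\]
By (A), the series $\log A_p(\xi)$ converges for $|\xi|<p^{1/2-\theta}$. Hence $A_p$ and $B_p$ have absolutely summable coefficients. On $|\xi|=1$ we have $\log A_p\ll p^{\theta-1/2}$ and $A_p=1+\log A_p+O(|\log A_p|^2)$. Parseval's identity therefore gives
\[
\epsilon_p\ll\sum_{j\ge2}|b_{p^j}|^2p^{-j}+|a_p|^2p^{2\theta-2}.
\]
Since $2-2\theta>1$, conditions (A) and (B) imply that
\begin{equation}\label{eq:summable}
\sum_p\left(\epsilon_p+|a_p|^4p^{-2}\right)<\infty .
\end{equation}

\subsection{The weight of a set of integers}
We use Karamata's theorem in the following form \cite[Theorem~5.11]{MV}. If $c_n\ge0$ and $(\sigma-1)^\kappa\sum c_nn^{-\sigma}\to C$ as $\sigma\to1^+$, then
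\[
\sum_{n\le x}\frac{c_n}n=\left(\frac C{\Gamma(\kappa+1)}+o(1)\right)(\log x)^\kappa .
\]
By \eqref{eq:summable}, for every Dirichlet character $\psi$,
\begin{equation}\label{eq:RS}
\sum_n\frac{|a_n|^2\psi(n)}{n^\sigma}=H_\psi(\sigma)\exp\Big(\sum_p\frac{|a_p|^2\psi(p)}{p^{\sigma}}\Big)\qquad(\sigma>1),
\end{equation}
where $H_\psi$ is continuous on $\sigma\ge1$, and positive if $\psi$ is principal. Thus, for some $C>0$,
\begin{equation}\label{eq:S}
S(x):=\sum_{n\le x}\frac{|a_n|^2}n\sim C(\log x)^\kappa .
\end{equation}
In particular $F$ converges absolutely for $\sigma>1$. We say that $\CC\subset\N$ has \emph{weight} $\nu(\CC)$ if
\[
\sum_{n\le x,\ n\in\CC}\frac{|a_n|^2}n=(\nu(\CC)+o(1))S(x)\qquad(x\to\infty).
\]
For a finite set of primes $\mathcal Q$ and exponents $j_p\ge0$, Karamata's theorem gives
\begin{equation}\label{eq:val}
\nu\{n:v_p(n)=j_p\text{ for all }p\in\mathcal Q\}=\prod_{p\in\mathcal Q}\frac{|\alpha_{j_p}(p)|^2}{R_p}.
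\end{equation}
If $(m,M)=1$, then \eqref{eq:RS} is bounded for every non-principal $\psi$ modulo $m$. So we also have
\begin{equation}\label{eq:class}
\nu\{n:n\equiv b\bmod m\}=\frac1{\phi(m)}\prod_{p\mid m}R_p^{-1}\qquad\text{when }(m,bM)=1 .
\end{equation}

\begin{lemma}\label{lem:kakutani}
Let $\eta>0$.
\begin{enumerate}
\item There is a periodic set of natural density less than $\eta$ and weight greater than $1-\eta$.
\item Let $r,r'\in\Q_{>0}$ and $h\in\Q^\times$. There are sets $\mathcal E,\mathcal E'$ of weight less than $\eta$ such that every solution of $rn-r'n'=h$ in positive integers has $n\in\mathcal E$ or $n'\in\mathcal E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r,r',h$ are integers. Let $\mathcal Q$ be a finite set of primes not dividing $Mrr'h$. Let $\iota(n)\in\{0,1\}^{\mathcal Q}$ record which of them divide $n$. By \eqref{eq:val}, \eqref{eq:class} and inclusion--exclusion, the following three distributions are products of Bernoulli laws:
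\begin{itemize}
\item that of $\iota(n)$ under $\nu$, with parameters $x_p=1-1/R_p$;
\item that of $\iota(n)$ under natural density, with parameters $y_p=1/p$;
\item that of $\iota(rn-h)$ under $\nu$, with parameters $y_p=1/((p-1)R_p)$.
\end{itemize}
Let $\mu_1$ be the first, and $\mu_2$ either of the others. The differences $x_p-|a_p|^2/p$ and $y_p-1/p$ are absolutely summable over all primes, by \eqref{eq:summable}. Since $(\sqrt u-\sqrt v)^2\le|u-v|$, it follows from \eqref{eq:notone} that $\sum_p(\sqrt{x_p}-\sqrt{y_p})^2=\infty$.

Let $\Omega\subset\{0,1\}^{\mathcal Q}$ be the set of points at which $\mu_1>\mu_2$. Then
\[
\mu_1(\Omega^c)+\mu_2(\Omega)\le\sum_{v\in\{0,1\}^{\mathcal Q}}\sqrt{\mu_1(v)\mu_2(v)}\le\exp\Big(-\frac12\sum_{p\in\mathcal Q}(\sqrt{x_p}-\sqrt{y_p})^2\Big),
\]
which is less than $\eta$ for a suitable $\mathcal Q$. For (1) take the set $\iota^{-1}(\Omega)$. For (2) take $\mathcal E=\{n:\iota(rn-h)\in\Omega\}$ and $\mathcal E'=\{n':\iota(n')\notin\Omega\}$. These have the required property, because $rn-h=r'n'$ implies $\iota(rn-h)=\iota(n')$.
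\end{proof}

\subsection{Averaging over scales}
Fix $0<\delta\le\frac1{24}$. For a parameter $X\to\infty$ put
\[
I=[X^{1-2\delta},X^{1-\delta}],\qquad Z=\sum_{n\in I}\frac{|a_n|^2}n .
\]
By \eqref{eq:S} we have $Z\asymp(\log X)^\kappa$. If $Y$ is an endpoint of $I$, then
\begin{equation}\label{eq:edge}
\sum_n\frac{|a_n|^2}n\min\Big(\frac nY,\frac Yn\Big)=o(Z).
\end{equation}
Indeed, for any small $\eta>0$, \eqref{eq:S} shows that the range $Y^{1-\eta}\le n\le Y^{1+\eta}$ contributes $(O(\eta)+o(1))Z$, and that the remaining terms contribute $o(1)$.

Let $W$ be continuous on $(0,\infty)$ with $W(u)\ll\min(u,1/u)$. Then $\int_IW(n/T)\frac{dT}T$ differs from $\mathbf 1_I(n)\int_0^\infty W(u)\frac{du}u$ by $O(\sum_Y\min(n/Y,Y/n))$. Hence, if $\CC$ has a weight,
\begin{equation}\label{eq:average}
\frac1Z\int_I\sum_{n\in\CC}\frac{|a_n|^2}nW\Big(\frac nT\Big)\frac{dT}T\longrightarrow\nu(\CC)\int_0^\infty W(u)\frac{du}u .
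\end{equation}

\section{Modularity in the mean}\label{sec:mean}

Fix an integer $k\ge1$. For a function $h$ on the upper half-plane $\HH$ and $\gamma=\sabcd abcd\in\GL_2^+(\Q)$, put $(h|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z)$. We extend this right action linearly to the group algebra. Positive scalar matrices act trivially. Write
\[
U^x=\abcd1x01,\qquad V^x=\abcd10x1,\qquad D_r=\abcd r001,\qquad w=\abcd0{-1}N0,
\]
so that
\begin{equation}\label{eq:w}
wV^x=U^{-x/N}w,\qquad wD_r=\sabcd r00rD_r^{-1}w .
\end{equation}
Define
\[
f(z)=\sum_{n\ge1}a_nn^{\frac{k-1}2}e(nz),\qquad g(z)=\sum_{n\ge1}\overline{a_n}\,n^{\frac{k-1}2}e(nz).
\]
For continuous functions $h_1,h_2$ on $\HH$ and $\varphi\in C_c(\R)$, let
\[
\MM_X(h_1,h_2;\varphi)=\frac{(4\pi)^k}{\Gamma(k)Z}\int_{1/y\in I}\int_\R\varphi(x)\,y^kh_1(x+iy)\overline{h_2(x+iy)}\,dx\,\frac{dy}y .
\]
The following intermediate result makes no reference to analytic continuation.

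\begin{theorem}\label{thm:mean}
Let $|\lambda|=1$ and $h=f-\lambda g|w$. Suppose that there is a sequence $X\to\infty$ along which $\MM_X(h,h;\varphi)\to0$ for all $\varphi\in C_c(\R\setminus\{0\})$. Then every $1/F_p(s)$ is a polynomial in $p^{-s}$, and \eqref{eq:hecke} holds for some Dirichlet character $\chi$ modulo $M$.
\end{theorem}

For the rest of this section, $X$ runs through the given sequence.

\subsection{Shifted convolutions}
For $\CC\subset\N$, let $f_\CC$ be the series $f$ restricted to $n\in\CC$.

\begin{lemma}\label{lem:shift}
Let $\varphi\in C_c(\R)$. If $\CC$ has a weight, then $\MM_X(f_\CC,f_\CC;\varphi)\to\nu(\CC)\int\varphi$. If $r,r'\in\Q_{>0}$ and $r\CC\cap r'\CC'=\emptyset$, then $\MM_X(f_\CC|D_r,f_{\CC'}|D_{r'};\varphi)\to0$. The same holds for $g$.
\end{lemma}

\begin{proof}
By Parseval's identity and \eqref{eq:average}, these expressions are $O(\sup|\varphi|)$ when $\varphi$ is supported in a fixed compact set. So we may assume that $\varphi$ is smooth. Put $W(u)=u^{k/2}e^{-2\pi u}$. Then
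\[
\MM_X(f_\CC|D_r,f_{\CC'}|D_{r'};\varphi)=\sum_{h\in r\Z+r'\Z}C_X(h)\int_\R\varphi(x)e(hx)\,dx,
\]
where
\[
C_X(h)=\frac{(4\pi)^k}{\Gamma(k)Z}\int_I\sum_{\substack{n\in\CC,\ n'\in\CC'\\rn-r'n'=h}}\frac{a_n\overline{a_{n'}}}{\sqrt{nn'}}\,W\Big(\frac{rn}T\Big)W\Big(\frac{r'n'}T\Big)\frac{dT}T .
\]
For a given $h$, each of $n$ and $n'$ determines the other. By the Cauchy--Schwarz inequality and \eqref{eq:average}, $C_X(h)$ is therefore bounded uniformly in $X$ and $h$. If $h\ne0$, we split the sum according to Lemma~\ref{lem:kakutani}(2), and the same argument gives $\limsup|C_X(h)|\ll\sqrt\eta$ for every $\eta>0$. By dominated convergence, only $h=0$ contributes to the limit. In the second case that term is empty. In the first it is evaluated by \eqref{eq:average}, since $\int_0^\infty W(u)^2\frac{du}u=(4\pi)^{-k}\Gamma(k)$.
\end{proof}

\subsection{An invariant inner product}
Let $\WW$ be the linear span of the functions $f|\gamma$ and $g|\gamma$ with $\gamma\in\GL_2^+(\Q)$.

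\begin{proposition}\label{prop:form}
After passing to a subsequence of $X$, the following holds. For all $h_1,h_2\in\WW$ there is a function $\langle h_1,h_2\rangle\in L^\infty(\R)$ such that
\[
\MM_X(h_1,h_2;\varphi)\longrightarrow\int_\R\varphi(x)\langle h_1,h_2\rangle(x)\,dx
\]
whenever the support of $\varphi$ avoids a finite set depending on $h_1$ and $h_2$. We have $\langle f,f\rangle=\langle g,g\rangle=1$ and
\begin{equation}\label{eq:equiv}
\langle h_1|\gamma,h_2|\gamma\rangle=\langle h_1,h_2\rangle\circ\gamma\qquad(\gamma\in\GL_2^+(\Q)).
\end{equation}
\end{proposition}

\begin{proof}
Call $h$ \emph{tame} if there is a finite set $\Sigma\subset\R$ with the following property. For every compact $K\subset\R\setminus\Sigma$ and every $C>1$, the integral of $y^k|h|^2\,dx\,dy/y$ over $x\in K$ is $O(Z)$ in the range $1/y\in I$, and is $o(Z)$ in the ranges $Y/C\le1/y\le CY$, where $Y$ is an endpoint of $I$. By Parseval's identity, \eqref{eq:edge} and \eqref{eq:average}, both $f$ and $g$ are tame.

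Let $z'=x'+iy'=\gamma z$. Then
\[
y^k(h_1|\gamma)(z)\overline{(h_2|\gamma)(z)}=y'^kh_1(z')\overline{h_2(z')},\qquad\frac{dx\,dy}y=|(\gamma^{-1})'(z')|\,\frac{dx'\,dy'}{y'} .
\]
If $x$ stays in a compact set avoiding $\gamma^{-1}\infty$ and $y\to0$, then $y'\asymp y$ and $x'=\gamma x+o(1)$. It follows that tameness is preserved by $\gamma$, so every element of $\WW$ is tame. It also follows that, for tame $h_1,h_2$ and $\varphi$ supported away from a finite set,
\begin{equation}\label{eq:change}
\MM_X(h_1|\gamma,h_2|\gamma;\varphi)=\MM_X\big(h_1,h_2;(\varphi\circ\gamma^{-1})\cdot(\gamma^{-1})'\big)+o(1).
\end{equation}
Here the first bound in the definition of tameness lets us replace the test function by its limit as $y'\to0$. The second lets us replace the range $1/y\in I$ by $1/y'\in I$.

By \eqref{eq:change} and Lemma~\ref{lem:shift}, $\MM_X(h,h;\varphi)\to\int\varphi$ for each of the generators $h=f|\gamma$ and $h=g|\gamma$. So for any two generators, $\limsup|\MM_X(h_1,h_2;\varphi)|\le\int|\varphi|$. There are countably many generators, so a diagonal argument gives a subsequence along which all these functionals of $\varphi$ converge. The limits are represented by functions bounded by $1$. The general case follows by sesquilinearity, and \eqref{eq:equiv} follows from \eqref{eq:change}.
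\end{proof}

The Gram matrix of any finite subset of $\WW$ is positive semidefinite almost everywhere. Thus the inequalities of Cauchy--Schwarz and Bessel hold at almost every $x$. The formula
\[
\|h\|^2=\operatorname*{ess\,sup}_{x\in\R}\,\langle h,h\rangle(x)
\]
defines a seminorm on $\WW$, which is invariant under $\GL_2^+(\Q)$ by \eqref{eq:equiv}. Let $\overline\WW$ be the Banach space obtained by dividing out the null vectors and completing. The group acts on $\overline\WW$ by isometries, and the inner product extends by continuity.

\emph{For the rest of this section, equalities between vectors are meant in $\overline\WW$.} The hypothesis of Theorem~\ref{thm:mean} now reads
\begin{equation}\label{eq:fricke}
f=\lambda g|w .
\end{equation}
Both $f$ and $g$ have period $1$, and $M/N$ is an integer. So \eqref{eq:w} and \eqref{eq:fricke} give
\begin{equation}\label{eq:thin}
f|U^b=f|V^c=f\qquad(b\in\Z,\ c\in M\Z).
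\end{equation}

\subsection{Consequences of the Euler product}
Since $D_p$ acts isometrically, any Laurent series in $D_p$ with absolutely summable coefficients acts on $\overline\WW$, compatibly with multiplication of series.

Let $f^{(m)}$ be the series $f$ restricted to $(n,m)=1$, and define $g^{(m)}$ likewise. They lie in $\WW$, being linear combinations of translates by the matrices $U^{b/m}$. Let $p\nmid m$. By multiplicativity, $\alpha_j(p)f^{(pm)}|D_p^j$ is the part of $f^{(m)}$ with $v_p(n)=j$. The part with $v_p(n)\ge J$ has norm tending to $0$ as $J\to\infty$, by Lemma~\ref{lem:shift} and \eqref{eq:val}. Therefore
\begin{equation}\label{eq:euler}
f^{(m)}=f^{(pm)}|A_p(D_p),\qquad f^{(p)}=f|B_p(D_p).
\end{equation}
The same holds for $g$, with the series $\overline A_p$ and $\overline B_p$ obtained by conjugating the coefficients.

Let $r$ and $r'$ lie in the group generated by the primes dividing $m$. Lemma~\ref{lem:shift} and \eqref{eq:equiv} give
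\begin{equation}\label{eq:orth}
\langle f^{(m)}|D_r,f^{(m)}|D_{r'}\rangle=\langle g^{(m)}|D_r,g^{(m)}|D_{r'}\rangle=\mathbf 1_{r=r'}\prod_{p\mid m}R_p^{-1}.
\end{equation}
For distinct primes $\ell$ and $\ell'$, we substitute $f=f^{(\ell\ell')}|A_\ell(D_\ell)A_{\ell'}(D_{\ell'})$ and find that
\begin{equation}\label{eq:rho}
\langle f|D_\ell,f\rangle=\rho_\ell,\qquad\langle f|D_\ell,f|D_{\ell'}\rangle=\rho_\ell\overline{\rho_{\ell'}},\qquad\text{where }\ \rho_\ell=\frac1{R_\ell}\sum_{j\ge0}\alpha_j(\ell)\overline{\alpha_{j+1}(\ell)} .
\end{equation}
In particular these inner products are constant functions of $x$. By \eqref{eq:rho}, the vectors
\[
u_\ell=f|D_\ell-\rho_\ell f
\]
are pairwise orthogonal, and $\langle u_\ell,u_\ell\rangle=1-|\rho_\ell|^2\le1$.

\begin{lemma}\label{lem:AP}
There is a reduced class $a_*$ modulo $M$ with the following property. If $c$ is a non-zero multiple of $M$, $(a,c)=1$ and $a\equiv a_*\bmod M$, then the sum of $|\rho_\ell|^2$ over primes $\ell\equiv a\bmod c$ diverges.
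\end{lemma}

\begin{proof}
We have $R_\ell\to1$ and $R_\ell\rho_\ell=\overline{a_\ell}\,\ell^{-1/2}+O(\sqrt{\epsilon_\ell})$. By \eqref{eq:summable}, we may therefore replace $|\rho_\ell|^2$ by $|a_\ell|^2/\ell$. Since $\kappa>0$, there is a reduced class $a_*$ on which the sum of $|a_\ell|^2/\ell$ diverges. Now detect the class $a$ modulo $c$ by characters. Those whose conductor does not divide $M$ give bounded sums, by (B). Hence, as $\sigma\to1^+$,
\[
\sum_{\ell\equiv a\bmod c}\frac{|a_\ell|^2}{\ell^\sigma}=\frac{\phi(M)}{\phi(|c|)}\sum_{\ell\equiv a_*\bmod M}\frac{|a_\ell|^2}{\ell^\sigma}+O(1)\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{From two parabolic matrices to a congruence group}

\begin{proposition}\label{prop:congruence}
We have $f|\gamma=f$ for all $\gamma\in\Gamma_1(M)$.
\end{proposition}

\begin{proof}
First let $\gamma=\sabcd abcd\in\Gamma_0(M)$, with $a\equiv a_*\bmod M$ and $c\ne0$. Let $\ell\equiv a\bmod c$ be prime. Then $U^{(\ell-a)/c}\gamma=\sabcd\ell{b'}cd$ for some $b'\in\Z$. Since $b'c+1=\ell d$, we have the identity
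\[
D_\ell V^cU^{b'}D_\ell=\abcd{\ell^2}{\ell b'}{\ell c}{b'c+1}=\abcd\ell00\ell\abcd\ell{b'}cd .
\]
Put $\beta=V^cU^{b'}D_\ell$. The identity gives $f|\gamma=(f|D_\ell)|\beta$, and \eqref{eq:thin} gives $f|D_\ell=f|\beta$. So, by \eqref{eq:equiv} and \eqref{eq:rho},
\[
\langle f|\gamma,f|D_\ell\rangle=\langle f|D_\ell,f\rangle\circ\beta=\rho_\ell .
\]
Let $\Phi=\langle f|\gamma,f\rangle$. Then $\langle f|\gamma,u_\ell\rangle=\rho_\ell-\overline{\rho_\ell}\,\Phi$. As $\langle f|\gamma,f|\gamma\rangle=1$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\ell\equiv a\bmod c}\left|\rho_\ell-\overline{\rho_\ell}\,\Phi(x)\right|^2\le1\qquad\text{for almost all }x .
\end{equation}
By Lemma~\ref{lem:AP}, the series in \eqref{eq:bessel} converges for at most one value of $\Phi(x)$, and that value has modulus $1$. Thus $\Phi$ is a constant $\Phi_\gamma$ of modulus $1$. It follows that $\|f|\gamma-\Phi_\gamma f\|=0$, that is, $f|\gamma=\Phi_\gamma f$.

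Fix such a matrix $\gamma_0$ with lower left entry $M$. Its progression, $a_*$ modulo $M$, contains the progression $a$ modulo $c$. So the series in \eqref{eq:bessel} also converges with $\Phi_{\gamma_0}$ in place of $\Phi(x)$, and hence $\Phi_\gamma=\Phi_{\gamma_0}$. We have shown that $f|\gamma=f|\gamma_0$. This remains true when $c=0$, as one sees on replacing $\gamma$ by $V^M\gamma$.

Finally, if $\gamma_1\in\Gamma_1(M)$, then the upper left entry of $\gamma_1\gamma_0$ is congruent to $a_*$. Hence $f|\gamma_1\gamma_0=f|\gamma_0$, and so $f|\gamma_1=f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}
Fix a prime $p$, and put
\[
Q=\sum_{b=1}^{p-1}U^{b/p},\qquad\Pi=1-\tfrac1p(1+Q).
\]
Then $f^{(p)}=f|\Pi$ and $g^{(p)}=g|\Pi$.

\emph{The factor at $p$ is the reciprocal of a polynomial.} Let $c=p^2M$. For $x\in p^{-1}\Z$,
\[
U^xV^cU^{-x}=\abcd{1+xc}{-x^2c}c{1-xc}\in\Gamma_1(M).
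\]
By Proposition~\ref{prop:congruence}, $V^c$ therefore fixes each $f|U^x$, and hence fixes $f^{(p)}$. On the other hand, \eqref{eq:w}, \eqref{eq:fricke} and \eqref{eq:euler} give $f^{(p)}=\lambda h|w$, where
\[
h=g|B_p(D_p^{-1})=\sum_{m\in\Z}e_m\,g^{(p)}|D_p^m,\qquad\sum_{m\in\Z}e_m\xi^m=\overline A_p(\xi)B_p(\xi^{-1}).
\]
By \eqref{eq:w} again, $h$ is fixed by $U^{q}$, where $q=c/N$ is a positive integer. Let $v=v_p(q)$.

Apply the contraction $p^{-J}\sum_{j=1}^{p^J}U^{jq}$, which fixes $h$. It fixes $g^{(p)}|D_p^m$ if $m\ge-v$, and annihilates it if $-v-J\le m<-v$. As $\sum|e_m|<\infty$, we may let $J\to\infty$, and we find that the terms with $m<-v$ sum to zero. By \eqref{eq:orth}, $e_m=0$ for $m<-v$.

Thus $\xi^v\overline A_p(\xi)B_p(\xi^{-1})$ contains no negative powers of $\xi$. Multiplying by $\overline B_p(\xi)$, we see that neither does $\xi^vB_p(\xi^{-1})$. So $B_p$ is a polynomial of degree at most $v$. Since $1/F_p(s)=B_p(p^{1/2-s})$, this proves the first assertion.

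\emph{The nebentypus.} Now suppose that $p\nmid M$. Then $v=2$, and for some number $\chi_p$,
\[
B_p(\xi)=1-a_pp^{-1/2}\xi+\chi_pp^{-1}\xi^2 .
\]
Since $Q=p-1-p\Pi$, equation \eqref{eq:euler} gives
\begin{equation}\label{eq:gQ}
g|Q=-g\,\big|\left(1-\overline{a_p}\sqrt p\,D_p+\overline{\chi_p}D_p^2\right).
\end{equation}
Let $\gamma\in\Gamma_0(M)$ have upper left entry congruent to $p$ modulo $M$. By Proposition~\ref{prop:congruence}, the vector $f'=f|\gamma$ does not depend on the choice of $\gamma$, and is fixed by $U^1$.

We use the matrix identity familiar from Weil's argument (compare \cite{BBB}). For $1\le b<p$, choose $c_b\in M\Z$ with $bc_b\equiv1\bmod p$. Then
\[
\abcd p00p\abcd p{-b}{c_b}{(1-bc_b)/p}U^{b/p}=V^{c_b/p}D_p^2 .
\]
The integers $-c_b/N$ run through the non-zero classes modulo $p$. Summing over $b$, and using \eqref{eq:w}, \eqref{eq:fricke} and \eqref{eq:gQ}, we obtain
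\[
f'|Q=\lambda g|QwD_p^2=-f\,\big|\left(D_p^2-\overline{a_p}\sqrt p\,D_p+\overline{\chi_p}\right).
\]
Now apply $\Pi$. It annihilates $f|D_p$ and $f|D_p^2$, and $Q\Pi$ acts as $-\Pi$ on vectors fixed by $U^1$. Hence
\begin{equation}\label{eq:Pi}
f'|\Pi=\overline{\chi_p}\,f|\Pi .
\end{equation}

We may choose $\gamma$ congruent to the identity modulo $p^2$. If $\beta$ is one of $U^{b/p}$, $D_p$ and $D_p^2$, then $\beta\gamma\beta^{-1}$ lies in $\Gamma_0(M)$, and its upper left entry is congruent to $p$ modulo $M$. So $f|\beta\gamma=f'|\beta$. Applying $\gamma$ to the relation $f|\Pi=f|B_p(D_p)$ therefore gives $f'|\Pi=f'|B_p(D_p)$. Since $B_p(D_p)$ is invertible, \eqref{eq:Pi} shows that $f|\gamma=\overline{\chi_p}f$.

Every reduced class modulo $M$ contains a prime. So the non-zero vector $f$ is an eigenvector of the group $\Gamma_0(M)/\Gamma_1(M)\cong(\Z/M\Z)^\times$, and $\chi_p=\chi(p)$ for a Dirichlet character $\chi$ modulo $M$. This proves \eqref{eq:hecke}.\qed

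\section{Proof of Theorem~\ref{thm:main}}\label{sec:poles}

We will verify the hypothesis of Theorem~\ref{thm:mean}. Put $\vartheta=1$ if \eqref{eq:lindelof} is assumed, and $\vartheta=\frac12$ otherwise. Choose $0<\delta\le\frac1{24}$ and a sequence $X\to\infty$ along which $\PP_F(X)\le X^{\vartheta-5\delta}$. Condition (C) persists when $k$ is increased by $4$ (see Appendix~\ref{app}), so we may assume that $k\delta\ge2$. Put
\[
H=(\log X)^2,\qquad J=[X^{1-3\delta},X/2].
\]
Let $E$ be the set of $\tau\in J\cup(-J)$ that lie within $3H$ of the ordinate of a pole counted by $\PP_F(X)$. For large $X$ its measure satisfies
\begin{equation}\label{eq:E}
|E|\le X^{\vartheta-4\delta}.
\end{equation}
Let $G(x)=\exp(-\frac14\log^2x)$. For $c>0$ define
\begin{equation}\label{eq:D}
\DD_c(\tau)=\sum_{n\ge1}\frac{a_n}{n^{\frac12+i\tau}}\,G\Big(\frac{cn}{|\tau|}\Big)=\frac1{i\sqrt\pi}\int_{(3/4)}F(\tfrac12+i\tau+v)\Big(\frac{|\tau|}c\Big)^ve^{v^2}\,dv .
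\end{equation}
The exponent $\frac12$ in Theorem~\ref{thm:main} comes from the following lemma alone.

\begin{lemma}\label{lem:sparse}
For fixed $c>0$ we have $\displaystyle\int_E|\DD_c(\tau)|^2\frac{d\tau}{|\tau|}=o(Z)$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:lindelof} holds. Moving the part $|\Im v|\le H$ of the contour in \eqref{eq:D} to $\Re v=\delta/8$ gives $\DD_c(\tau)\ll X^{\delta/4}$. By \eqref{eq:E}, the integral is then $O(X^{-\delta/2})$.

Now let $\vartheta=\frac12$. We treat $E^+=E\cap J$; the negative part is handled in the same way. Let $\CC$ be a periodic set of density $d(\CC)$. Consider the operator $\mathcal T_\CC:\ell^2(\CC)\to L^2(E^+)$ given by
\[
(\mathcal T_\CC x)(\tau)=\tau^{-1/2}\sum_{n\in\CC}x_nn^{-i\tau}G(cn/\tau).
\]
With $Y=\sqrt{\tau\tau'}/c$, the kernel of $\mathcal T_\CC\mathcal T_\CC^*$ is
\[
\mathcal K(\tau,\tau')=\frac{e^{-\frac18\log^2(\tau/\tau')}}{\sqrt{\tau\tau'}}\sum_{n\in\CC}n^{-i(\tau-\tau')}e^{-\frac12\log^2(n/Y)} .
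\]
By Mellin inversion, the sum over $n$ equals
\[
\frac1{i\sqrt{2\pi}}\int_{(2)}\zeta_\CC\big(v+i(\tau-\tau')\big)Y^ve^{v^2/2}\,dv,\qquad\zeta_\CC(s)=\sum_{n\in\CC}n^{-s}.
\]
Up to an exponential factor, $\zeta_\CC$ is a finite sum of Hurwitz zeta functions. Its only pole is at $s=1$, with residue $d(\CC)$, and $\zeta_\CC(it)\ll_\CC(2+|t|)^{1/2}\log(2+|t|)$. Moving the contour to $\Re v=0$, and using $|\tau-\tau'|\le\max(\tau,\tau')$, we get
\[
\mathcal K(\tau,\tau')=O\big(d(\CC)e^{-(\tau-\tau')^2/2}\big)+O_\CC\big(\min(\tau,\tau')^{-1/2}\log X\big).
\]
The first implied constant does not depend on $\CC$. Schur's test and \eqref{eq:E} now give
\begin{equation}\label{eq:schur}
\|\mathcal T_\CC\|^2=O(d(\CC))+O_\CC(X^{-2\delta}).
\end{equation}

The terms with $n>X^2$ contribute $O(X^{-1})$ to $\DD_c(\tau)$, and may be discarded. Given $\eta>0$, take $\CC$ as in Lemma~\ref{lem:kakutani}(1). We apply \eqref{eq:schur} to $\CC$ and to its complement, with $x_n=a_n/\sqrt n$ for $n\le X^2$ and $x_n=0$ otherwise. The result is
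\[
\int_{E^+}|\DD_c(\tau)|^2\frac{d\tau}\tau\ll(\eta+o(1))S(X^2)+\sum_{n\le X^2,\ n\notin\CC}\frac{|a_n|^2}n\ll(\eta+o(1))Z .
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:PL}
Let $X$ be large, $|\tau|\in J$ and $\tau\notin E$. Then $F$ is holomorphic and $O(X^{3/2})$ in the rectangle $-\frac14\le\sigma\le\frac54$, $|t-\tau|\le H$.
\end{lemma}

\begin{proof}
By absolute convergence, \eqref{eq:FE} and the definition of $E$, the function $F$ is holomorphic in the taller rectangle $|t-\tau|\le3H$, and is $O(X^{3/2})$ on its vertical sides.

A non-zero entire function of finite order has modulus at least $\exp(-|s|^{C})$, for some $C$ and all large $|s|$, outside a union of discs whose radii have finite sum \cite[\S8.71]{Ti}. So on each side of $\tau$ there is a horizontal segment across the rectangle, with $2H\le|t-\tau|\le3H$, on which $\log|F|\le X^{O(1)}$.

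Given $s_1$ in the smaller rectangle, apply the maximum principle between these segments to $F(s)\exp(-\cos\frac{s-s_1}2)$. We have $\Re\cos\frac{s-s_1}2\ge\frac12\cosh\frac{\Im(s-s_1)}2$ there. So the product is $O(X^{3/2})$ on the vertical sides. It is $O(1)$ on the horizontal ones, because $e^{H/2}$ exceeds every power of $X$.
\end{proof}

\begin{proposition}\label{prop:hecke}
Let $g^*=\omega i^kg|w$. Then $\MM_X(f-g^*,f-g^*;\varphi)\to0$ for every $\varphi\in C_c(\R\setminus\{0\})$.
\end{proposition}

\begin{proof}
Put $\Lambda(s)=\gamma_k(s)F(s)$ and $\Lambda^*(s)=\omega N^{\frac12-s}\gamma_k(1-s)\overline F(1-s)$, so that $\Lambda=R\Lambda^*$. Mellin inversion in the region of absolute convergence gives
\begin{equation}\label{eq:mellin}
\begin{split}
f(z)&=\frac1{2\pi i}\int_{(5/4)}\Lambda(s)(-iz)^{-s-\frac{k-1}2}ds,\\
g^*(z)&=\frac1{2\pi i}\int_{(-1/4)}\Lambda^*(s)(-iz)^{-s-\frac{k-1}2}ds .
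\end{split}
\end{equation}

Near the real axis, write $z=ie^{u+i\psi}$ with $\psi=\pm(\frac\pi2-\frac1T)$. We treat the upper sign; the lower sign is handled in the same way, with $-J$ in place of $J$. In the region of integration $u$ is bounded, $y\asymp1/T$, and $dx\,dy/y\asymp du\,dT/T$. For $h=f$ and $h=g^*$ put
\[
\widehat h(\tau)=T^{-k/2}\int_\R h(ie^{u+i\psi})\,e^{k(u+i\psi)/2}\,e^{-u^2/4+i\tau u}\,du .
\]
By Plancherel's theorem, it suffices to show that
\begin{equation}\label{eq:goal}
\int_{X^{1-2\delta}/C}^{CX^{1-\delta}}\int_\R\big|\widehat f(\tau)-\widehat{g^*}(\tau)\big|^2\,d\tau\,\frac{dT}T=o(Z)
\end{equation}
for each fixed $C>1$. With $s_0=\frac12+i\tau$, equation \eqref{eq:mellin} gives
\begin{equation}\label{eq:hat}
\widehat f(\tau)=\frac{T^{-k/2}}{i\sqrt\pi}\int_{(5/4)}\Lambda(s)\,e^{i\psi(\frac12-s)}e^{(s-s_0)^2}\,ds .
\end{equation}
The same formula holds for $\widehat{g^*}$, with $\Lambda^*$ and the line $\sigma=-\frac14$. We consider three ranges of $\tau$.

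\emph{The range $\tau\notin J$.} By Stirling's formula, both transforms are
\[
\ll T^{-k/2}(1+|\tau|)^{\frac k2+\frac14}e^{-\frac\pi2|\tau|+\psi\tau}.
\]
The exponential factor is $e^{-\tau/T}$ for $\tau>0$, and at most $e^{-|\tau|}$ for $\tau<0$. So $\tau<X^{1-3\delta}$ contributes $O(X^{\frac32-k\delta})=O(X^{-1/2})$ to the inner integral in \eqref{eq:goal}. The range $\tau>X/2$ contributes less, since there $\tau/T\gg X^\delta$.

\emph{The range $\tau\in J\cap E$.} For any $\tau\in J$, put $K=T^{-k/2}\gamma_k(s_0)e^{\psi\tau}$. Then $|K|^2\ll T^{-k}\tau^{k-1}e^{-2\tau/T}$, so that
\begin{equation}\label{eq:K}
\int|K|^2\,\frac{dT}T\ll\frac1\tau .
\end{equation}
Because of the Gaussian factor, both contour integrals may be truncated to $|t-\tau|\le H$, with an error $O(|K|X^{-1})$. For bounded $\Re v$ and $|\Im v|\le H$, \eqref{eq:stirling} gives
\begin{equation}\label{eq:ratio}
\frac{\gamma_k(s_0+v)}{\gamma_k(s_0)}\,e^{-i\psi v}=\Big(\frac\tau{2\pi}\Big)^v\Big(1+O\big((1+|v|^2)X^{3\delta-1}\big)\Big).
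\end{equation}
We use this in \eqref{eq:hat} with $s=s_0+v$, and use its complex conjugate in the formula for $\widehat{g^*}$ with $s=s_0-v$. In both cases $\Re v=\frac34$. Since $X^{\frac34+3\delta-1}\le X^{-1/8}$, comparison with \eqref{eq:D} yields
\[
\widehat f(\tau)=K\big(\DD_{2\pi}(\tau)+O(X^{-1/8})\big),\qquad\widehat{g^*}(\tau)=\omega N^{-i\tau}\overline K\big(\overline{\DD_{2\pi/N}(\tau)}+O(X^{-1/8})\big).
\]
By \eqref{eq:K} and Lemma~\ref{lem:sparse}, this range contributes $o(Z)$ to \eqref{eq:goal}.

\emph{The range $\tau\in J\setminus E$.} By Lemma~\ref{lem:PL}, we may move the truncated contour in \eqref{eq:hat} to $\sigma=-\frac14$. The horizontal segments contribute $O(|K|X^{-1})$. On the new line we have $\Lambda=\Lambda^*(1+O(1/\tau))$, and by \eqref{eq:ratio} the integrand for $\widehat{g^*}$, including the factor $T^{-k/2}$, is $O(|K|\tau^{3/4}e^{-(t-\tau)^2})$. Hence
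\[
\widehat f(\tau)-\widehat{g^*}(\tau)\ll|K|\tau^{-1/4}.
\]
By \eqref{eq:K}, this range contributes $o(1)$. This proves \eqref{eq:goal}.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:hecke} and Theorem~\ref{thm:mean}, with $\lambda=\omega i^k$.\qed

\section{Proofs of Theorem~\ref{thm:quot} and Corollary~\ref{cor:zeta}}\label{sec:quot}

Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n(\A)$, of conductor $q_\pi$. Write
\[
L_p(s,\pi)=\prod_{i=1}^n(1-\alpha_{i,p}p^{-s})^{-1},\qquad\lambda_\pi(p^j)=\sum_{i=1}^n\alpha_{i,p}^j,
\]
and $\Lambda(s,\pi)=L(s,\pi)\prod_{i=1}^n\Gamma_\R(s+\mu_i)$. We use the following known results.

\begin{enumerate}
\item[(i)] The function $\Lambda(s,\pi)$ is meromorphic of finite order, with at most two poles. It satisfies $\Lambda(s,\pi)=\omega_\pi q_\pi^{\frac12-s}\,\overline\Lambda(1-s,\pi)$ with $|\omega_\pi|=1$ \cite{GoJ}. The function $L(s,\pi)$ has no zeros in $\sigma\ge1$ \cite{JS76}.

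\item[(ii)] At every prime, $|\alpha_{i,p}|\le p^{\frac12-\frac1{n^2+1}}$ \cite{RS,MS}.

\item[(iii)] For each fixed $j\ge2$, the sum $\sum_p|\lambda_\pi(p^j)|^2(\log p)^2p^{-j}$ converges. This is Hypothesis H of \cite{RS}, which was proved for all $n$ by Jiang \cite{Ji}. Corollary~\ref{cor:zeta} needs only $n\le3$, which is in \cite{RS}.

\item[(iv)] If $\pi'$ is also unitary cuspidal, then the Rankin--Selberg function $L(s,\pi\times\widetilde\pi')$, with the ramified factors removed, has a simple pole at $s=1$ if $\pi\cong\pi'$. Otherwise it is holomorphic and non-zero there \cite{JS81,Sh}.
\end{enumerate}

By (ii) for large $j$, and (iii) for the remaining $j$, we have
\begin{equation}\label{eq:hypH}
\sum_p\sum_{j\ge2}|\lambda_\pi(p^j)|^2p^{-j}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
After cancelling common constituents, write
\[
F(s)=\frac{L(s,\pi_2)}{L(s,\pi_1)}=\prod_rL(s,\varpi_r)^{m_r},
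\]
where the $\varpi_r$ are distinct unitary cuspidal representations and the $m_r$ are non-zero integers. By hypothesis, some $1/F_p(s)$ is not a polynomial in $p^{-s}$. So some $m_r$ is negative. Another is positive, because the total degree is $2$. Therefore $\kappa:=\sum_rm_r^2\ge2$.

\emph{Condition (C).} Let $\mu$ be the sum of the shifts $\mu_i$ for $\pi_2$, minus the corresponding sum for $\pi_1$. By Appendix~\ref{app}, $\Re\mu$ is an integer. Twisting both representations by $|\det|^{it_0}$ translates $F$ vertically and adds $2it_0$ to $\mu$. This affects neither the hypothesis nor the conclusion, so we may assume that $\mu\in\Z$. Then (i) and \eqref{eq:gammaquot} give (C), with any positive $k\equiv\mu\bmod4$ and with $N$ the ratio of the conductors.

\emph{Condition (A).} We have $b_{p^j}=\frac1j\sum_rm_r\lambda_{\varpi_r}(p^j)$, so this follows from (ii) and \eqref{eq:hypH}.

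\emph{Condition (B).} Let $\psi$ be a primitive character. We take logarithms in (iv) and remove the higher prime powers by \eqref{eq:hypH}. This shows that
\[
\sum_p\frac{\psi(p)\lambda_{\varpi_r}(p)\overline{\lambda_{\varpi_{r'}}(p)}}{p^\sigma}+\mathbf 1_{\varpi_r\otimes\psi\cong\varpi_{r'}}\log(\sigma-1)
\]
has a finite limit as $\sigma\to1^+$. If $\varpi_r\otimes\psi\cong\varpi_{r'}$, then $\psi$ is unramified wherever both representations are, and a fixed power of $\psi$ is determined by their central characters. Only finitely many $\psi$ have these two properties. Expanding $|a_p|^2$ now gives the first two parts of (B). Condition \eqref{eq:notone} holds because $\kappa\ne1$.

Thus $F$ satisfies (A), (B) and (C), but not the conclusion of Theorem~\ref{thm:main}. Hence $\PP_F(T)>T^{\frac12-\eta}$ for every $\eta>0$ and all large $T$. By (i), only finitely many of these poles lie on the lines $\sigma=0$ and $\sigma=1$. This proves the unconditional statement.

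Under the Riemann hypothesis, Littlewood's argument \cite[\S14.2]{TiZ} gives $L(s,\varpi_r)^{\pm1}\ll|t|^\varepsilon$ for $\sigma\ge\frac12+\varepsilon$ and large $|t|$. (Besides the absence of zeros, it needs only polynomial growth in vertical strips and a bounded logarithm in some right half-plane.) So \eqref{eq:lindelof} holds, and the second part of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
The Euler polynomial of $\zeta(s)$ is $1-x$, where $x=p^{-s}$. By Theorem~\ref{thm:quot}, it suffices to find an Euler polynomial of $\pi$ that does not vanish at $x=1$.

In case (2), let $p$ divide the level exactly once. The local component of $f$ at $p$ is a quadratic twist of the Steinberg representation. So the Euler polynomial of the lift \cite{GJ} is $1-x/p$, which is non-zero at $x=1$.

In case (1), let $\psi$ be the central character. At an unramified prime, the Euler polynomial is
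\[
1-\lambda_\pi(p)x+\psi(p)\overline{\lambda_\pi(p)}x^2-\psi(p)x^3 .
\]
Suppose that it always vanishes at $x=1$. Then $1-\psi(p)=\lambda_\pi(p)-\lambda_{\widetilde\pi\otimes\psi}(p)$ for every unramified $p$. Multiply by $p^{-\sigma}$, sum over $p$, and let $\sigma\to1^+$. The right-hand side stays bounded, by (ii) and because $L(s,\pi)$ and $L(s,\widetilde\pi\otimes\psi)$ are holomorphic and non-zero at $s=1$. This forces $\psi$ to be trivial. Then $\lambda_\pi(p)$ is real for every unramified $p$, so $\pi$ and $\widetilde\pi$ have the same unramified Euler polynomials. By strong multiplicity one $\pi$ is self-dual, which contradicts (1).
\end{proof}

\appendix
\section{Gamma factors}\label{app}

Let $\Re z$ and $\Re v$ be bounded, and let $|\Im z|\to\infty$ with $|v|\le|z|^{1/3}$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\frac{\Gamma(z+v)}{\Gamma(z)}=(i\Im z)^v\left(1+O\Big(\frac{1+|v|^2}{|z|}\Big)\right),
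\end{equation}
with the principal branch of the power. Hence, for fixed $\mu$, as $t\to\pm\infty$ in a vertical strip,
\begin{equation}\label{eq:gammaquot}
\frac{\Gamma_\R(1-s+\bar\mu)}{\Gamma_\R(s+\mu)}=\frac{\Gamma_\R(1-s)}{\Gamma_\R(s)}\Big(\frac{|t|}{2\pi}\Big)^{-i\Im\mu}e^{\mp\frac{\pi i}2\Re\mu}\left(1+O(1/|t|)\right).
\end{equation}
Consider a product of such ratios and their inverses. Up to a factor $1+O(1/|t|)$, it depends only on the signed number of ratios and on the signed sum of the shifts modulo $4$. Since
\[
\gamma_k(s)=\tfrac12\,\Gamma_\R\left(s+\tfrac{k-1}2\right)\Gamma_\R\left(s+\tfrac{k+1}2\right),
\]
a functional equation in which the signed number is $2$ and the signed sum is an integer $\mu$ has the form \eqref{eq:FE} for every positive $k\equiv\mu\bmod4$. For the same reason, (C) is unchanged when $k$ is replaced by $k+4$.

Finally, let $\pi$ be unitary cuspidal. By the Langlands classification, its gamma factor is a product of factors of two kinds:
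\[
\Gamma_\R(s+m+u)\qquad\text{and}\qquad\Gamma_\R\left(s+\tfrac{m-1}2+u\right)\Gamma_\R\left(s+\tfrac{m+1}2+u\right),
\]
with $m\in\Z_{\ge0}$ and $u\in\mathbb C$. Their shifts sum to $m+u$ and $m+2u$ respectively. They contribute $x^u$ and $x^{2u}$ to the central character at $x>0$. As that character is unitary, the real part of the sum of all the shifts is an integer.

\end{document}
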